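\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the convergence rate for support estimation with the empirical Christoffel function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vu, Bachoc and Pauwels proved that a level set of the empirical Christoffel function recovers the support of a density, and its boundary, at an explicit rate in Hausdorff distance. We give a short, self-contained proof of their theorem, with the same assumptions, estimator and constants. The main step is to discard, in the analysis only, the observations close to the boundary. This removes the vanishing of the density from the problem, and the estimates which remain follow from the rotation invariance of the sphere. No formula for a Christoffel-Darboux kernel is used, and the population Christoffel function does not appear.
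\end{abstract}

\section{Introduction}

The empirical Christoffel function $\Lambda_{\mu_n,d}(x)$ is the smallest mean square, over a sample of size $n$, of a polynomial of degree at most $d$ which equals $1$ at $x$. It is exponentially small in $d$ away from the support $S\subset\R^p$ of the sampling distribution $\mu$. Lasserre and Pauwels \cite{LP} proposed to estimate $S$ by thresholding it; see \cite{LPP} for background.

Vu, Bachoc and Pauwels \cite{VBP} obtained a rate for this procedure. Suppose that a ball rolls on both sides of $\partial S$, and that the density is at least a multiple of $\dist(\cdot,\partial S)^r$. For each $\epsilon\in(0,1)$, they give a degree and a threshold for which the error is $O(n^{-(1-\epsilon)/(p+2r+2)})$, with explicit constants. Their proof approximates the population function $\Lambda_{\mu,d}$ by $\Lambda_{\mu_n,d}$, from both sides and on all of $\R^p$. This requires a bound on the Christoffel-Darboux kernel of $\mu$ up to $\partial S$, where the density may vanish. They derive it from Xu's formula for Jacobi weights on a ball \cite{Xu99} and a summation of Gegenbauer polynomials.

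\subsection*{Contribution}

We prove the two support estimation theorems of \cite{VBP} without this approximation. There are two simplifications.
\begin{enumerate}
\item The upper bound on $\Lambda_{\mu_n,d}$ outside $S$ holds for every sample, so probability is needed only for a lower bound. For a lower bound, observations may be discarded. We discard a layer along $\partial S$ whose width is half the target precision. What remains is a union of large balls on which the density is bounded below, so every real $r\ge0$ is reduced to Lebesgue measure on a ball.
\item The two inequalities needed on a ball, one uniform and one at the center, both follow from counting the dimension of a space of polynomials on a sphere.
\end{enumerate}
We thereby dispense with Xu's formula, the weighted kernel estimates of \cite[Appendix B]{VBP}, the estimate at the center of the ball \cite[Lemma 6.1]{LP}, the perturbation of inverse moment matrices, and the two-sided concentration inequality \cite[Theorem 5.44]{Ver}. The only probabilistic ingredient is a one-sided inequality, which we prove. As a by-product, the same lemmas show that another tuning has error $O(n^{-2/(p+2r+1)}\log^4n)$.

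\subsection*{Comparison with the existing literature}

The closest work is \cite{VBP}, which contains the only proof of these theorems that we know. We keep its plan of enclosing the estimator between an inner and an outer parallel set of $S$, which builds on \cite{LP,Marx}, and its use of inscribed balls and of a random moment matrix.

Our tools are classical. The exterior bound is a variant of the needle polynomial of Kro\'o and Lubinsky \cite{KL}. A plain power replaces that polynomial in \cite{BHV}, but the resulting exponent is quadratic in the distance to $S$, which is too weak here. The invariance argument on the sphere is standard \cite{DX}, as is the passage between balls and spheres \cite{Xu06}. For Lebesgue measure on smooth domains, uniform bounds of order $d^{p+1}$ appear in \cite{DP,DC}. Lemma \ref{lem:sampling} is a case of the matrix Chernoff bound of Ahlswede and Winter \cite{AW,Tropp}, used as in least squares approximation \cite{CDL}. We follow their trace exponential method, with a direct rank one computation in place of the Golden-Thompson inequality. What we add is the removal of the boundary layer, after which these tools suffice.

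\subsection*{Organisation of the paper}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:main} states the results and outlines the argument, and Section \ref{sec:concl} concludes. Appendices \ref{app:bounds} to \ref{app:geom} contain the complete proof. Appendix \ref{app:fast} treats the faster tuning and is not used elsewhere.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

We write $|\cdot|$ for the Euclidean norm, $\lambda$ for Lebesgue measure and $d_H$ for the Hausdorff distance. The open and closed balls with center $x$ and radius $t$ are $B_t(x)$ and $\overline B_t(x)$, and $B=\overline B_1(0)\subset\R^p$. The unit sphere of $\R^{j+1}$ is $\Sph^j$, and its area is $\sigma_j$. The space $\Pi_d^p$ of real polynomials of degree at most $d$ on $\R^p$ has dimension $s(d)=\binom{d+p}{p}\le(d+1)^p$. As in \cite{VBP}, let
\[
\omega_p=\frac{2\pi^{(p+1)/2}}{\Gamma(p/2+1)}=2\sqrt\pi\,\lambda(B),
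\qquad
c_r=\Big(\int_B(1-|z|^2)^r\,dz\Big)^{-1}.
\]
Each hemisphere of $\Sph^p$ projects onto $B$, so $\sigma_p\ge2\lambda(B)$. For $r\ge 0$ we thus have the following bounds, which are all that we use about these constants:\footnote{In \cite{VBP}, $\omega_p$ is defined by the displayed formula but described as the area $\sigma_p$. Since \eqref{eq:const} holds with either reading, so do our results.}
\begin{equation}\label{eq:const}
\omega_p\le2\sigma_p,\qquad c_r\ge1/\lambda(B).
\end{equation}

\subsection{Problem setting}

The probability measure $\mu$ on $\R^p$ has density $w$ and compact support $S$, of diameter $\Delta$. We observe independent points $X_1,\dots,X_n\in S$ with law $\mu$, and $\mu_n$ is their empirical measure. For $\delta>0$, the inner and outer parallel sets of $S$ are
\begin{align*}
K_\delta&=\{x\in S:\dist(x,\partial S)\ge\delta\}=\{x:\overline B_\delta(x)\subset S\},\\
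U_\delta&=\{x\in\R^p:\dist(x,S)<\delta\}.
\end{align*}

\subsection{The empirical Christoffel function}

We use only the variational definition
\begin{equation}\label{eq:def}
\Lambda_{\mu_n,d}(x)=\min\Big\{\int P^2\,d\mu_n:\ P\in\Pi_d^p,\ P(x)=1\Big\}.
\end{equation}
It agrees with the definition through the inverse of the empirical moment matrix whenever that inverse exists.

\section{Main results}\label{sec:main}

\subsection{Overview}

The estimator is a set $S_n=\{\Lambda_{\mu_n,d_n}\ge\gamma_n\}$. We show that $K_{\delta_n}\subset S_n\subset U_{\delta_n}$ with high probability, for an explicit $\delta_n$. All the error bounds follow from these inclusions.

\subsection{Conditions on the support and the density}

The following assumptions are those of \cite{VBP}, and they are in force throughout.

\begin{assumption}\label{as:S}
There is $R>0$ such that each of the sets $S$ and $\overline{S^c}$ is a union of closed balls of radius $R$.
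\end{assumption}

\begin{assumption}\label{as:w}
There are $C>0$ and $r\ge0$ such that $w\ge C\delta^r$ on $K_\delta$ for every $\delta>0$.
\end{assumption}

Assumption \ref{as:S} gives $\Delta\ge2R$. It also has two familiar consequences, which we check in Appendix \ref{app:geom}.

\begin{lemma}\label{lem:geom}
(i) For each $y\in\partial S$ there is a unit vector $u$ such that $\overline B_R(y-Ru)\subset S$ and $B_R(y+Ru)\cap S=\emptyset$.

(ii) For $0<\delta<R$, the set $K_\delta$ is a union of closed balls of radius $R-\delta$.
\end{lemma}

\subsection{Main results for support estimation}

We recall the tuning of \cite{VBP} in abbreviated notation. Fix $\epsilon,\alpha\in(0,1)$ and put
\[
q=\frac{p+(1-\epsilon)(p+r)}{\epsilon},\qquad \ell=p+2r+1,\qquad G_p=(p+2)(p+3)(p+8),
\]
\[
C_{p,r,\alpha}=\frac{4^{r+2}}{3}\Big[2^{p+1}c_r\Big(\frac e\ell\Big)^{\ell}e^{\ell^2}+\frac{4^pG_p}{24\,\omega_p}\Big(\frac ep\Big)^pe^{p^2}\Big]\big(2p-p\log p+p^2-\log\alpha\big).
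\]
The degree, the threshold and the estimator are
\begin{equation}\label{eq:scheme}
\begin{gathered}
d_n=\Big\lfloor\Big(\frac{CR^{p+r}\,n}{4C_{p,r,\alpha}}\Big)^{\frac1{p+2r+2}}\Big\rfloor,
\qquad
\gamma_n=12\Big(\frac{3q}{2e}\Big)^qd_n^{-\epsilon q},\\
S_n=\{x\in\R^p:\Lambda_{\mu_n,d_n}(x)\ge\gamma_n\}.
\end{gathered}
\end{equation}
The precision is
\begin{equation}\label{eq:delta}
\delta_n=\max\Big(\frac{\Delta}{d_n^{1-\epsilon}-1},\frac{2E(d_n)}{d_n^{1-\epsilon}}\Big),
\qquad
E(d)=\Big[\frac{G_p}{C\omega_p}\Big(\frac{3q}{2e}\Big)^q\Big(\frac{e^{1+p/d}}p\Big)^p\Big]^{\frac1{p+r}},
\end{equation}
so that $\delta_n=O(n^{-(1-\epsilon)/(p+2r+2)})$. Finally, let
\[
D=\max\Big(2,\ \Big(\frac\Delta R+1\Big)^{\frac1{1-\epsilon}},\ \Big(\frac{2E(1)}R\Big)^{\frac1{1-\epsilon}}\Big),
\]
\[
n_0=\frac{4(D+1)^{p+2r+2}C_{p,r,\alpha}}{CR^{p+r}},\qquad n_1=\frac{2^{p+2r+4}C_{p,r,\alpha}}{CR^{p+r}}\le n_0 .
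\]

The next two statements are Theorems 3.6 and 3.7 of \cite{VBP}, in the numbering of the arXiv version. The second has $2C_S$ there in place of $C_S$.

\begin{theorem}\label{thm:H}
For $n\ge n_0$, with probability at least $1-\alpha$,
\[
d_H(S,S_n)\le\delta_n\qquad\text{and}\qquad d_H(\partial S,\partial S_n)\le\delta_n.
\]
\end{theorem}

\begin{theorem}\label{thm:L}
Suppose also that $V(t)=\lambda\{x:\dist(x,\partial S)\le t\}$ satisfies $V(t)\le C_St+O(t^2)$ as $t\to0$. For $n\ge n_1$, with probability at least $1-\alpha$,
\[
\lambda(S\triangle S_n)\le V(\delta_n)\le C_S\delta_n+O(\delta_n^2).
\]
\end{theorem}

\subsubsection*{Sketch of the main proofs}

If $x\notin U_\delta$, a Chebyshev polynomial which is bounded on $S$ and large at $x$ shows that $\Lambda_{\mu_n,d}(x)$ is small. If $x\in K_\delta$, let $h=\delta/2$ and let $A$ be the closed $h$-neighborhood of $K_\delta$. For $P\in\Pi_d^p$ we show that
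\begin{equation}\label{eq:chain}
\int P^2\,d\mu_n\ \ge\ \frac12\int_AP^2\,d\mu\ \ge\ \frac{Ch^r}2\int_{\overline B_h(x)}P^2\,d\lambda\ \ge\ \frac{C\omega_ph^{p+r}}{16\,s(d+1)}\,P(x)^2.
\end{equation}
The second inequality is Assumption \ref{as:w}, and the third is the bound at the center of a ball. Only the first is random. It follows from the next lemma, whose hypothesis holds because $A$ is a union of balls of radius at least $R/2$.

\subsection{A one-sided concentration result}

\begin{lemma}\label{lem:sampling}
Let $A$ be a compact set with non-empty interior, and suppose that $\max_AP^2\le m\int_AP^2\,d\mu$ for all $P\in\Pi_d^p$. Then, with probability at least $1-s(d)e^{-n/(8m)}$,
\[
\int P^2\,d\mu_n\ge\frac12\int_AP^2\,d\mu\qquad\text{for all }P\in\Pi_d^p.
\]
\end{lemma}

The proof is in Appendix \ref{app:conc}.

\section{Conclusion}\label{sec:concl}

The rate of \cite{VBP} does not depend on approximating the population Christoffel function. It is enough that the sample control polynomials on a set slightly smaller than $S$, where unweighted estimates apply. The authors of \cite{VBP} ask whether sharper bounds are possible. Appendix \ref{app:fast} shows that they are, for a different degree and threshold. For $r=0$, the exponent $2/(p+1)$ obtained there is that of the $R$-convex hull estimator \cite{RC}. We have not addressed adaptation to an unknown $r$, or supports with corners.

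\begin{thebibliography}{99}
\bibitem{AW} R. Ahlswede and A. Winter. Strong converse for identification via quantum channels. \emph{IEEE Trans. Inform. Theory} 48 (2002).
\bibitem{BHV} L. Bentancur, D. Henrion and M. Velasco. Mollified Christoffel-Darboux kernels and density recovery on varieties. arXiv:2603.09462 (2026).
\bibitem{CDL} A. Cohen, M. A. Davenport and D. Leviatan. On the stability and accuracy of least squares approximations. \emph{Found. Comput. Math.} 13 (2013).
\bibitem{DX} F. Dai and Y. Xu. \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}. Springer, 2013.
\bibitem{DP} Z. Ditzian and A. Prymak. On Nikol'skii inequalities for domains in $\R^d$. arXiv:1409.5397 (2014).
\bibitem{DC} M. Dolbeault and A. Cohen. Optimal sampling and Christoffel functions on general domains. arXiv:2010.11040 (2020).
\bibitem{KL} A. Kro\'o and D. S. Lubinsky. Christoffel functions and universality in the bulk for multivariate orthogonal polynomials. \emph{Canad. J. Math.} 65 (2013).
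\bibitem{LP} J. B. Lasserre and E. Pauwels. The empirical Christoffel function with applications in data analysis. \emph{Adv. Comput. Math.} 45 (2019).
\bibitem{LPP} J. B. Lasserre, E. Pauwels and M. Putinar. \emph{The Christoffel-Darboux Kernel for Data Analysis}. Cambridge University Press, 2022.
\bibitem{Marx} S. Marx, E. Pauwels, T. Weisser, D. Henrion and J. B. Lasserre. Semi-algebraic approximation using Christoffel-Darboux kernel. arXiv:1904.01833 (2019).
\bibitem{RC} A. Rodr\'iguez Casal. Set estimation under convexity type assumptions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 43 (2007).
\bibitem{Tropp} J. A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12 (2012).
\bibitem{Ver} R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. arXiv:1011.3027 (2010).
\bibitem{VBP} M. T. Vu, F. Bachoc and E. Pauwels. Rate of convergence for geometric inference based on the empirical Christoffel function. \emph{ESAIM Probab. Stat.} 26 (2022), 171--207. arXiv:1910.14458.
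\bibitem{Xu99} Y. Xu. Summability of Fourier orthogonal series for Jacobi weight on a ball in $\R^d$. \emph{Trans. Amer. Math. Soc.} 351 (1999), 2439--2458.
\bibitem{Xu06} Y. Xu. Analysis on the unit ball and on the simplex. \emph{Electron. Trans. Numer. Anal.} 25 (2006), 284--301.
\end{thebibliography}

\appendix

\section{Bounds on the empirical Christoffel function}\label{app:bounds}

\subsection{Upper bound outside $S$}

\begin{lemma}\label{lem:out}
Let $d\ge2$ and $0<a<b$. If some $g\in\Pi_2^p$ satisfies $g(x)=0$ and $a^2\le g\le b^2$ on $S$, then $\Lambda_{\mu_n,d}(x)\le4e^{-da/b}$. For $x\notin S$, this applies with $a=\dist(x,S)$ and $b=a+\Delta$.
\end{lemma}

\begin{proof}
Let $k=\lfloor d/2\rfloor\ge d/4$. The Chebyshev polynomial $T_k$ satisfies $|T_k|\le1$ on $[-1,1]$ and $T_k(\frac{t+t^{-1}}2)=\frac{t^k+t^{-k}}2$. Hence $Q=T_k\big(\frac{b^2+a^2-2g}{b^2-a^2}\big)\in\Pi_d^p$ satisfies $|Q|\le1$ on $S$, and $Q(x)\ge t^k/2$ with $t=\frac{b+a}{b-a}\ge e^{2a/b}$. Taking $P=Q/Q(x)$ in \eqref{eq:def} gives $\Lambda_{\mu_n,d}(x)\le4e^{-4ka/b}$. For the last claim, take $g(y)=|y-x|^2$.
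\end{proof}

\subsection{Polynomials on a ball}

\begin{lemma}\label{lem:ball}
Let $d\ge1$, $P\in\Pi_d^p$ and $B'=\overline B_\rho(x)$. Then
\[
\max_{B'}P^2\le\frac{2(2d)^{p+1}}{\lambda(B)\rho^p}\int_{B'}P^2\,d\lambda,
\qquad
P(x)^2\le\frac{8\,s(d+1)}{\omega_p\,\rho^p}\int_{B'}P^2\,d\lambda.
\]
\end{lemma}

\begin{proof}
Let $W$ be the space of restrictions to $\Sph^j$ of polynomials of degree at most $k$, with the inner product of the uniform probability measure $\tau$. The equation of the sphere eliminates the square of the last coordinate, so $\dim W\le2\binom{k+j}j$. The function $\sum_if_i^2$ is the same for all orthonormal bases $(f_i)$ of $W$. It is therefore rotation invariant, hence equal to its mean, $\dim W$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:sphere}
\max_{\Sph^j}f^2\le2\binom{k+j}j\int f^2\,d\tau\qquad(f\in W).
\end{equation}
By scaling we may take $B'=B$. Recall that each hemisphere, as a graph over the unit ball, has area element $(1-|z|^2)^{-1/2}dz$.

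For $j=p+1$, write $z=(y,t)$ with $y\in B$. Integrating the area element in $t$ gives $\pi\,dy$, so $y$ is uniform on $B$ under $\tau$. The first inequality is then \eqref{eq:sphere} for $f=P(y)$ and $k=d$, since $\binom{d+p+1}{p+1}\le(2d)^{p+1}$.

For $j=p$, apply \eqref{eq:sphere} to $f(y,t)=tP(y)$, with $k=d+1$, at the pole $(0,1)$:
\[
P(0)^2\le\frac{2s(d+1)}{\sigma_p}\cdot2\int_BP(y)^2\sqrt{1-|y|^2}\,dy.
\]
The second inequality follows from \eqref{eq:const}.
\end{proof}

\subsection{Lower bound inside $S$}

\begin{lemma}\label{lem:in}
Let $d\ge1$, $\delta=2h>0$ and $m=\dfrac{(4d)^{p+1}}{C\lambda(B)R^ph^r}$. With probability at least $1-s(d)e^{-n/(8m)}$,
\[
\Lambda_{\mu_n,d}(x)\ge\frac{C\omega_ph^{p+r}}{16\,s(d+1)}\qquad\text{for all }x\in K_\delta.
\]
\end{lemma}

\begin{proof}
We may assume that $K_\delta\ne\emptyset$. The compact set $A=K_\delta+\overline B_h(0)$ lies in $K_h$, so $w\ge Ch^r$ on $A$. It is a union of closed balls of radius at least $R/2$: the radius is $h$ if $\delta\ge R$, and $R-h$ if $\delta<R$, by Lemma \ref{lem:geom}(ii). The first inequality of Lemma \ref{lem:ball}, applied to these balls, gives
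\[
\max_AP^2\le\frac{(4d)^{p+1}}{\lambda(B)R^p}\int_AP^2\,d\lambda\le m\int_AP^2\,d\mu\qquad(P\in\Pi_d^p).
\]
By Lemma \ref{lem:sampling}, the first step of \eqref{eq:chain} holds for all $P$, with the stated probability. For $x\in K_\delta$, the second step holds because $\overline B_h(x)\subset A$, and the third is the second inequality of Lemma \ref{lem:ball}.
\end{proof}

\section{Proof of the concentration result}\label{app:conc}

\begin{proof}[Proof of Lemma \ref{lem:sampling}]
We first show that, for a symmetric matrix $M$ and a vector $v$ with $|v|\le1$,
\begin{equation}\label{eq:rankone}
\tr e^{-M-vv^T}\le\tr e^{-M}-(1-e^{-1})\,v^Te^{-M}v.
\end{equation}
Put $H(t)=e^{-M-tvv^T}$ and $\phi=v^THv$. The derivative of the matrix exponential is $H'=-\int_0^1H^\theta vv^TH^{1-\theta}d\theta$. H\"older's inequality in an eigenbasis of $H$ gives $v^TH^\theta v\le\phi^\theta$ for $0\le\theta\le1$. Therefore
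\[
(\tr H)'=-\phi,\qquad\phi'=-\int_0^1(v^TH^\theta v)(v^TH^{1-\theta}v)\,d\theta\ge-\phi.
\]
So $\phi(t)\ge e^{-t}\phi(0)$, and integration over $[0,1]$ proves \eqref{eq:rankone}.

Let $(P_j)$ be a basis of $\Pi_d^p$ which is orthonormal for $\int_APQ\,d\mu$, and let $v_i=m^{-1/2}\mathbf 1_A(X_i)\,(P_j(X_i))_j$. Then $\mathbb E\,v_iv_i^T=I/m$. The hypothesis, applied to $P=\sum_jP_j(x)P_j$ at $x\in A$, gives $\sum_jP_j(x)^2\le m$, so $|v_i|\le1$. Let $M_i=v_1v_1^T+\dots+v_iv_i^T$ and $M_0=0$. By \eqref{eq:rankone} and independence,
\[
\mathbb E\tr e^{-M_i}\le\Big(1-\frac{1-e^{-1}}m\Big)\mathbb E\tr e^{-M_{i-1}},
\quad\text{so}\quad
\mathbb E\tr e^{-M_n}\le s(d)\,e^{-(1-e^{-1})n/m}.
\]
If $M_n$ has an eigenvalue below $n/(2m)$, then $\tr e^{-M_n}\ge e^{-n/(2m)}$. By Markov's inequality and $\frac12-e^{-1}>\frac18$, this has probability at most $s(d)e^{-n/(8m)}$. Otherwise, every $P=\sum_j\xi_jP_j$ satisfies
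\[
\int P^2\,d\mu_n\ge\frac mn\,\xi^TM_n\xi\ge\frac{|\xi|^2}2=\frac12\int_AP^2\,d\mu.\qedhere
\]
\end{proof}

\section{Proofs of the main results on support estimation}\label{app:main}

\begin{lemma}\label{lem:dist}
If $K_\delta\subset F\subset U_\delta$, then $S\triangle F$ lies in $N=\{x:\dist(x,\partial S)\le\delta\}$. If also $\delta\le R$, then $d_H(S,F)\le\delta$ and $d_H(\partial S,\partial F)\le\delta$.
\end{lemma}

\begin{proof}
We have $S\triangle F\subset U_\delta\setminus K_\delta\subset N$. Thus $F$ agrees with $S$ on the open set $N^c$, which misses $\partial S$, and so $\partial F\subset N$.

Let $\delta\le R$. For $y\in\partial S$, Lemma \ref{lem:geom}(i) gives $y-\delta u\in K_\delta$ and $y+\delta u\notin U_\delta$. The segment between these points meets $\partial F$, so $\dist(y,\partial F)\le\delta$. This proves the bound for the boundaries. Finally, $F\subset U_\delta$, and each point of $S$ lies in a ball $\overline B_R(z)\subset S$, hence within $\delta$ of $\overline B_{R-\delta}(z)\subset K_\delta\subset F$.
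\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:H} and \ref{thm:L}]
Write $d=d_n$ and $\delta=2h=\delta_n$. If $n\ge n_1$, then $d\ge2$. If $n\ge n_0$, then $d\ge D$, and so $\delta\le R$ because $E(d)\le E(1)$. By Lemma \ref{lem:dist}, it suffices to show for $d\ge2$ that $K_\delta\subset S_n\subset U_\delta$ with probability at least $1-\alpha$. We substitute \eqref{eq:scheme} and \eqref{eq:delta} into Lemmas \ref{lem:out} and \ref{lem:in}.

\emph{The upper bound is below $\gamma_n$.} If $a=\dist(x,S)\ge\delta$, then $a/(a+\Delta)\ge d^{\epsilon-1}$. Lemma \ref{lem:out} and the inequality $t^qe^{-t}\le(q/e)^q$ give
\[
\Lambda_{\mu_n,d}(x)\le4e^{-d^\epsilon}\le4(q/e)^qd^{-\epsilon q}<\gamma_n.
\]
Hence $S_n\subset U_\delta$.

\emph{The lower bound is above $\gamma_n$.} Using $h\ge E(d)d^{\epsilon-1}$, then $de^{p/d}\ge d+p$ and $p!\ge e(p/e)^p$, we get
\[
C\omega_ph^{p+r}\ge\frac{G_p\gamma_n}{12}\Big(\frac{de^{1+p/d}}p\Big)^p\ge\frac{G_p\gamma_n}{12}\,e\,s(d).
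\]
Also $G_p\ge27(p+3)$ and $s(d+1)=(1+\frac p{d+1})s(d)\le\frac{p+3}3s(d)$. The bound of Lemma \ref{lem:in} is therefore at least $\frac{27e}{64}\gamma_n>\gamma_n$, and $K_\delta\subset S_n$ on the event of that lemma.

\emph{The event has probability at least $1-\alpha$.} We have $h\ge\Delta/(2d)\ge R/d$ and $\log(s(d)/\alpha)\le d(p-\log\alpha)$. In the bracket defining $C_{p,r,\alpha}$, keep only the first term. By \eqref{eq:const}, $(e/\ell)^\ell e^{\ell^2}\ge e^\ell\ge2^{p+1}$ and $\log p\le p$, we get $C_{p,r,\alpha}\ge2\cdot4^{p+1}(p-\log\alpha)/\lambda(B)$. Hence
\[
8m\log\frac{s(d)}\alpha\le\frac{8\cdot4^{p+1}(p-\log\alpha)}{\lambda(B)}\cdot\frac{d^{p+r+2}}{CR^{p+r}}\le\frac{4C_{p,r,\alpha}\,d^{p+2r+2}}{CR^{p+r}}\le n,
\]
that is, $s(d)e^{-n/(8m)}\le\alpha$.
\end{proof}

\section{Proof of Lemma \ref{lem:geom}}\label{app:geom}

\begin{proof}
(i) As a union of balls, $S$ is the closure of its interior. An open ball contained in $\overline{S^c}$ misses that interior, hence misses $S$. By Assumption \ref{as:S}, $y$ lies in a closed ball of radius $R$ in $S$ and in another in $\overline{S^c}$. Their interiors are disjoint, so they are tangent at $y$.

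(ii) It suffices to find, for $x\in K_\delta$, a ball $\overline B_R(z)\subset S$ with $|x-z|\le R-\delta$, since then $x\in\overline B_{R-\delta}(z)\subset K_\delta$. Let $t=\dist(x,\partial S)\ge\delta$. If $t\ge R$, take $z=x$. Otherwise, let $y\in\partial S$ be nearest to $x$, with $u$ as in (i). The ball $\overline B_t(x)\subset S$ contains $y$ and misses $B_R(y+Ru)$, so these balls are tangent at $y$, and $x=y-tu$. Take $z=y-Ru$.
\end{proof}

\section{A faster tuning}\label{app:fast}

\begin{proposition}
Let $d=\lfloor(n/\log^2n)^{1/(p+2r+1)}\rfloor$ and $F=\{\Lambda_{\mu_n,d}\ge n^{-3}\}$. For $n$ large enough, with probability at least $1-n^{-2}$, both $d_H(S,F)$ and $d_H(\partial S,\partial F)$ are at most
\[
\delta=\frac1R\Big(\frac{4(R+\Delta)\log n}d\Big)^2=O\big(n^{-2/(p+2r+1)}\log^4n\big).
\]
\end{proposition}

\begin{proof}
For large $n$ we have $2d^{-2}\le\delta\le R$. In Lemma \ref{lem:in}, $m=O(d^{p+2r+1})=O(n/\log^2n)$, so the failure probability is eventually below $n^{-2}$. The lower bound is at least a constant times $d^{-3p-2r}$, which eventually exceeds $n^{-3}$. So $K_\delta\subset F$ with the stated probability.

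Now let $t=\dist(x,S)\ge\delta$. If $t\ge R$, apply Lemma \ref{lem:out} with $a=t$ and $b=t+\Delta$. If $t<R$, let $y\in\partial S$ be nearest to $x$, with $u$ as in Lemma \ref{lem:geom}(i). The ball $B_t(x)$ misses $\overline B_R(y-Ru)$, so $x=y+tu$. The polynomial $g(z)=|z-y-Ru|^2-(R-t)^2$ vanishes at $x$ and satisfies $R\delta\le g\le(R+\Delta)^2$ on $S$, so we may take $a=\sqrt{R\delta}$ and $b=R+\Delta$. In both cases $a/b\ge\sqrt{R\delta}/(R+\Delta)$, and $\Lambda_{\mu_n,d}(x)\le4n^{-4}<n^{-3}$. Thus $F\subset U_\delta$, and Lemma \ref{lem:dist} applies.
\end{proof}

\end{document}
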